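\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\II}{\mathbb I}

\begin{document}

\title{Stopping on the last success with unknown odds:\\ the minimax deficit over the whole parameter range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of stopping on the last success in $n$ i.i.d.\ Bernoulli trials with unknown success probability~$p$. Let $R_n(q)$ be the minimax loss in win probability, over $p\in[q,1)$, relative to an oracle who knows~$p$. Paindaveine (2026) proved that $R_n(q)\sim C_\star/\sqrt n$, with $C_\star=0.08498\ldots$, for fixed $q\in(0,\frac12)$, and that the plug-in odds rule attains this value. We find the exact asymptotics of $R_n(q)$ uniformly in $q\in[0,\frac12)$. If $nq\to\infty$ and $q$ stays away from~$\frac12$, then $R_n(q)\sim\max\{C_\star/\sqrt n,1/(2enq)\}$, so that a phase transition occurs at $q\asymp1/\sqrt n$. If $nq$ converges, then $R_n(q)$ tends to the value of a Poisson stopping game, which has a unique minimax rule and a least favourable prior with infinitely many atoms. With no restriction on~$p$, this limit lies between $0.066$ and $0.073$, whereas the plug-in rule loses more than $0.12$. We also determine exactly when the plug-in rule is asymptotically minimax: this is the case if and only if $nq\to\infty$ and $\liminf\sqrt n(1-2q)\ge u_\star=0.7517\ldots$
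\end{abstract}

\section{Introduction}

In the last-success problem, independent Bernoulli trials are revealed one at a time, and the observer wins by stopping on the final success. A driver who wants the last free parking place on a one-way street faces this problem. For known success probabilities, it is solved by the sum-the-odds theorem of \citet{Bruss2000}. For unknown ones, \citet{BrussLouchard2009} studied rules that estimate the odds along the way, and \citet{Dendievel2012} listed the optimality of such rules as an open question. \citet{YoshinagaKawase2024} consider an observer who is given preliminary samples, and \citet{AnkirchnerThiel2026} a driver who learns over repeated rounds.

The closest work to ours is \citet{Paindaveine2026}. It gives the exact asymptotic minimax deficit for i.i.d.\ trials whose success probability exceeds a fixed $p_0>0$, and shows that the plug-in rule achieves it. For vanishing success probabilities, it gives an upper bound for that rule and proves that no rule approaches the oracle uniformly. The minimax rate, the minimax constant and the optimality of the plug-in rule are left open there. This is the case of rare successes, in which the observer has the least to learn from. The present paper removes the restriction to a fixed~$p_0$.

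\subsection{Setting and the plug-in rule}

Let $X_1,\ldots,X_n$ be i.i.d.\ Bernoulli$(p)$, with $p\in(0,1)$, and put $S_t:=X_1+\cdots+X_t$. A \emph{$p$-blind rule}~$\pi$ is a stopping time $\tau\in\{1,\ldots,n,\infty\}$ for the filtration $\sigma(\xi,X_1,\ldots,X_t)$, where $\xi$ is an independent randomization variable. Neither $\tau$ nor the law of $\xi$ may depend on~$p$. As stopping on a failure never wins, we assume that $X_\tau=1$ whenever $\tau\le n$. Write $W_n^\pi(p)$ for the probability that $\tau$ is the time of the last success. By the sum-the-odds theorem, the best win probability for known~$p$ is
\[
V_n(p)=\max_{1\le k\le n}kp(1-p)^{k-1}.
\]
The \emph{deficit} of $\pi$ is $D_n^\pi(p):=V_n(p)-W_n^\pi(p)$. The \emph{plug-in rule} stops at the first success time $t$ such that $S_t/t<1/(n-t+1)$ or $t=n$, and we denote its deficit by $D_n(p)$. For $q\ge0$, let
\[
R_n(q):=\inf_\pi\sup_{p\ge q}D_n^\pi(p),
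\qquad
\hat R_n(q):=\sup_{p\ge q}D_n(p).
\]
Suprema are always over $p\in(0,1)$, so that $q=0$ means no restriction. For $q\ge\frac12$, waiting for the last trial gives $R_n(q)=0$.

Let $\Phi$ be the standard normal distribution function and $h(u):=u\Phi(-u)$. This function is strictly log-concave on $(0,\infty)$, with maximizer $u_\star=0.7517\ldots$ Put $C_\star:=h(u_\star)/2=0.08498\ldots$ Theorems~3.1--3.2 of \citet{Paindaveine2026} state that
\begin{equation}\label{eq:old}
R_n(q)\sim\hat R_n(q)\sim C_\star/\sqrt n\qquad\text{for fixed }q\in(0,\tfrac12).
\end{equation}

\subsection{Contributions}

Our main result, Theorem~\ref{thm:main}, is that
\begin{equation}\label{eq:main}
R_n(q)\ \sim\ \max\bigg\{\frac{\kappa\big(\sqrt n(1-2q)\big)}{\sqrt n},\ (1-2q)\,\rho(nq)\bigg\}
\end{equation}
\emph{uniformly in $q\in[0,\frac12)$}. Here $\kappa$ is the explicit function in~\eqref{eq:kappa}, equal to $C_\star$ on $[u_\star,\infty)$. The function $\rho$ is the value of a Poisson stopping game, and $\rho(\lambda)\sim1/(2e\lambda)$ as $\lambda\to\infty$. The same theorem shows that the plug-in rule is asymptotically minimax on $[q_n,1)$ if and only if
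\begin{equation}\label{eq:iff}
nq_n\to\infty\qquad\text{and}\qquad\liminf_{n\to\infty}\sqrt n(1-2q_n)\ge u_\star .
\end{equation}
Three further results accompany this theorem.

\begin{itemize}
\item[(a)] \emph{A finite-horizon oracle inequality.} With a universal constant, $D_n(p)\le C\{\sqrt{p/n}+1/(np)\}$ for all $n$ and~$p$ (Theorem~\ref{thm:upper}).
\item[(b)] \emph{Sharp constants at every sparse scale.} For $1/n\ll p\ll1$, we find the exact local minimax deficit, which changes form at $p\asymp n^{-1/3}$. The plug-in rule attains it (Theorem~\ref{thm:scales}).
\item[(c)] \emph{The unrestricted problem.} The minimax deficit over all of $(0,1)$ converges to $\rho(0)\in(0.066,0.073)$. We describe the optimal strategies of the limiting game (Theorems~\ref{thm:limit}--\ref{thm:game} and Proposition~\ref{prop:num}).
\end{itemize}

\subsection{Organization}

Section~\ref{sec:sparse} expresses the deficit through testing errors and treats the case $np\to\infty$. Section~\ref{sec:poisson} deals with the window $p\asymp1/n$. Section~\ref{sec:main} gives the main theorem, and Section~\ref{sec:wrap} concludes. The proofs are in Appendices~\ref{app:A}--\ref{app:C}. They do not use~\eqref{eq:old}.

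\section{Minimax optimality in the sparse regime}\label{sec:sparse}

Let $t_k:=n-k+1$. For a rule $\pi$, let $\phi_k$ be the value of $\II[\tau\le t_k]$ when $X_{t_k}$ is set to~$1$. This is a function of $(\xi,X_1,\ldots,X_{n-k})$, and we regard it as a test of $p>1/k$ against $p\le1/k$. Its error probability is
\[
r_k^\pi(p):=\PP_p\big[\phi_k\ne\II[kp\le1]\big].
\]

\begin{lem}\label{lem:id}
For every rule $\pi$ and every $p\in(0,1)$,
\begin{equation}\label{eq:id}
D_n^\pi(p)=\sum_{k=1}^n\ell_k(p)\,r_k^\pi(p),
\qquad
\ell_k(p):=p(1-p)^{k-2}|1-kp|.
\end{equation}
\end{lem}

\citet[Lemma~D.5]{Paindaveine2026} bounds the deficit from below by the loss at one decision time. Identity~\eqref{eq:id} accounts for all times at once. We need this because, for small~$p$, many boundaries $1/k$ lie within one standard error of~$p$.

\begin{thm}\label{thm:upper}
(i) There is a universal constant $C$ such that
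\[
D_n(p)\le C\Big(\sqrt{\frac pn}+\frac1{np}\Big)\qquad\text{for all }n\ge2,\ p\in(0,1).
\]
(ii) If $nq_n\to\infty$, then $\hat R_n(q_n)\le(1+o(1))\max\{C_\star/\sqrt n,\ 1/(2enq_n)\}$.
\end{thm}

Part~(i) improves the bound of order $\sqrt{\log(np)/(np)}+p$ in \citet[Theorem~5.1]{Paindaveine2026}. To state the sharp version, define
\[
\Psi(\delta):=\sup_{\theta\in[0,1]}\sum_{i\in\mathbb Z}h(\delta|i+\theta|),
\qquad
L_n(p):=\frac1e\sqrt{\frac pn}\ \Psi\big(\sqrt{np^3}\big).
\]

\begin{thm}\label{thm:scales}
Let $I_n=[q_n,q_n']$, with $nq_n\to\infty$, $q_n'\to0$ and $\limsup q_n/q_n'<1$. Then
\[
\inf_\pi\sup_{p\in I_n}D_n^\pi(p)\ \sim\ \sup_{p\in I_n}D_n(p)\ \sim\ \sup_{p\in I_n}L_n(p).
\]
\end{thm}

For small $p$, the quantity $\sqrt{np^3}$ is the spacing of the boundaries near~$p$, measured in standard errors. When it diverges, one boundary matters and $L_n(p)\sim2C_\star e^{-1}\sqrt{p/n}$. When it vanishes, the sum in $\Psi$ becomes an integral and $L_n(p)\sim1/(2enp)$.

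\section{The window $p\asymp1/n$}\label{sec:poisson}

When $np$ is bounded, the successes form approximately a Poisson process on $(0,1)$ with an unknown intensity~$y$. A \emph{Poisson rule} is a sequence $\psi=(\psi_j)_{j\ge1}$ of measurable functions on the simplices $\mathcal T_j:=\{0<t_1<\cdots<t_j<1\}$ such that
\[
\psi_j\ge0,\qquad\bar\psi_j:=1-\sum_{i\le j}\psi_i(t_1,\ldots,t_i)\ge0.
\]
Here $\psi_j$ is the probability of selecting the $j$th arrival, given the arrival times so far. Rules that agree almost everywhere are identified. The probability of selecting the last arrival is
\begin{equation}\label{eq:w}
w^\psi(y)=\sum_{j\ge1}e^{-y}\frac{y^j}{j!}\,w_j,\qquad w_j:=j!\int_{\mathcal T_j}\psi_j\in[0,1].
\end{equation}
The oracle value is $v(y):=ye^{-y}$ for $y\le1$ and $v(y):=e^{-1}$ for $y\ge1$. Let
\[
d^\psi:=v-w^\psi,\qquad\rho(\lambda):=\inf_\psi\sup_{y\ge\lambda}d^\psi(y)\qquad(\lambda\ge0).
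\]
The \emph{cutoff rule} with cutoffs $(a_j)$ selects the first arrival for which $t_j>a_j$. The plug-in rule converges to the rule $\hat\psi$ with $a_j=j/(j+1)$, whose deficit we denote by~$\hat d$. This is the rule that \citet{BrussYor2012} derive in their model of proportional increments; see also \citet{Dendievel2012}.

\begin{thm}\label{thm:limit}
(i) If $nq_n\to\lambda\in[0,\infty)$, then $R_n(q_n)\to\rho(\lambda)$ and $\liminf\hat R_n(q_n)\ge\sup_{y\ge\lambda}\hat d(y)$.

(ii) The function $\rho$ is positive, continuous and nonincreasing, and $\rho(\lambda)\sim1/(2e\lambda)$ as $\lambda\to\infty$.
\end{thm}

The rule that achieves the limit in~(i) first watches a small fraction of the trials. If it sees a success, it runs the plug-in rule on the remaining ones. Otherwise it runs the Poisson rule $\psi^\star$ of the next theorem.

\begin{thm}\label{thm:game}
Fix $\lambda\in[0,\infty)$.

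(i) The infimum defining $\rho(\lambda)$ is attained by exactly one rule $\psi^\star$. It is a cutoff rule with nondecreasing cutoffs.

(ii) There is a probability measure $\mu$ on $[\lambda,\infty)$ with $\min_\psi\int d^\psi\,d\mu=\rho(\lambda)$. The support of any such $\mu$ is an infinite sequence tending to infinity.

(iii) We have $\sup_{y\ge\lambda}\hat d(y)>\rho(\lambda)$.
\end{thm}

\citet{Wastlund2011} solved a related game, in which an adversary chooses the number of arrivals and the payoff is the win probability rather than the deficit. We borrow two ideas from that paper. One is to prove tightness of the adversary's strategies by switching to a rule that does well when arrivals are numerous. The other is the formula for the $w_j$ of a cutoff rule. Cutoff rules for Bayesian last-success problems are studied in \citet{GnedinDerbazi2025}. Deducing the discreteness of a least favourable prior from analyticity is a classical device \citep{Ghosh1964}.

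\begin{prop}\label{prop:num}
We have $0.066<\rho(0)<0.073$, whereas $\hat d(2/3)>0.12$. The upper bound holds for the cutoffs $a_1=0.295$ and $a_j=1-1.6/(j+3)$, $j\ge2$.
\end{prop}

More than a third of the worst-case deficit of the plug-in rule over $(0,1)$ is therefore avoidable.

\section{Sharp constants over the whole range}\label{sec:main}

One more regime arises when $q$ is within $O(1/\sqrt n)$ of~$\frac12$. The parameter set then cuts off one side of the testing problem at~$\frac12$. For $s\in(0,\infty]$, let
\begin{equation}\label{eq:kappa}
\begin{gathered}
A(c):=\sup_{u\ge0}u\Phi(-u-c),\qquad B_s(c):=\sup_{0\le u\le s}u\Phi(c-u),\\
\kappa(s):=\tfrac12\min_{c\in\mathbb R}\max\{A(c),B_s(c)\}.
\end{gathered}
\end{equation}
Balancing two maximal regrets in a Gaussian shift is familiar from treatment choice \citep{HiranoPorter2009,Tetenov2012}. We show in Appendix~\ref{app:C} that $\kappa(s)=C_\star$ for $s\ge u_\star$, that $\kappa(s)<C_\star$ for $s<u_\star$, and that $\kappa(s)\sim s/2$ as $s\to0$.

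\begin{thm}\label{thm:main}
Let $(q_n)$ be any sequence in $[0,\frac12)$. Then \eqref{eq:main} holds with $q=q_n$. Moreover, $\hat R_n(q_n)\sim R_n(q_n)$ if and only if \eqref{eq:iff} holds, and in that case
\[
R_n(q_n)\sim\max\bigg\{\frac{C_\star}{\sqrt n},\ \frac1{2enq_n}\bigg\}.
\]
\end{thm}

Thus the formula in~\eqref{eq:old} remains valid down to $q=c_0/\sqrt n$, where $c_0:=1/(2eC_\star)=2.16\ldots$, and fails for any smaller multiple of $1/\sqrt n$. Below this point, the least favourable parameters move from the neighbourhood of $\frac12$ to the left endpoint of the range. The plug-in rule stays optimal through this transition, and ceases to be so when $nq$ is bounded. The factor $1-2q$ in~\eqref{eq:main} serves only to remove the second term when $q$ is extremely close to~$\frac12$.

\section{Wrap up and perspectives for future research}\label{sec:wrap}

Theorem~\ref{thm:main} gives the first-order minimax deficit for every lower bound on~$p$, including none, and identifies the ranges on which the plug-in rule is optimal. We do not have a closed form for $\rho(\lambda)$ at finite~$\lambda$, and Theorem~\ref{thm:game}(ii) shows that no finitely supported prior yields its exact value. It would be of interest to locate the atoms of the least favourable prior. Another direction is the model $p_t=f_tp$ of \citet{BrussLouchard2009}.

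\appendix

\section{Proofs for Section~\ref{sec:sparse}}\label{app:A}

Throughout, $C$ denotes a universal constant that may change from line to line. All asymptotic arguments also apply along subsequences of horizons. We use the Berry--Esseen theorem in the following form: the standardized distribution function of a binomial variable with variance $\sigma^2$ is uniformly within $C/\sigma$ of~$\Phi$.

\begin{proof}[Proof of Lemma~\ref{lem:id}]
Let $F_k:=\PP_p[\tau\le t_k]$, so that $F_{n+1}=0$, and let $\beta_k:=\EE_p\phi_k$. Conditioning on $X_{t_k}$ gives $F_k=p\beta_k+(1-p)F_{k+1}$. Hence
\[
F_{k+1}=\sum_{j>k}p(1-p)^{j-k-1}\beta_j,\qquad\PP_p[\tau=t_k]=p(\beta_k-F_{k+1}).
\]
A stop at $t_k$ wins with conditional probability $(1-p)^{k-1}$, so that
\begin{align*}
W_n^\pi(p)&=\sum_{j=1}^n\beta_j\big\{p(1-p)^{j-1}-(j-1)p^2(1-p)^{j-2}\big\}\\
&=\sum_{j=1}^n\beta_j\,p(1-p)^{j-2}(1-jp).
\end{align*}
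The coefficient of $\beta_j$ is the $j$th increment of $k\mapsto kp(1-p)^{k-1}$. Therefore $V_n(p)=\sum_{j\le n,\,jp\le1}\ell_j(p)$, and \eqref{eq:id} follows by subtraction.
\end{proof}

Put $\nu:=\sqrt{p/n}+1/(np)$ and $\delta:=\sqrt{np^3}$, so that $\nu=\sqrt{p/n}\,(1+1/\delta)$. The function $h(|\cdot|)$ has integral $\frac12$, maximum $2C_\star$ and total variation $8C_\star$. Averaging over $\theta$ and comparing sums with integrals, we get
\[
\max\{2C_\star,\ 1/(2\delta)\}\le\Psi(\delta)\le1/(2\delta)+8C_\star.
\]
Consequently,
\begin{equation}\label{eq:L}
\frac\nu C\le L_n(p),\qquad\frac1{2enp}\le L_n(p)\le\frac1{2enp}+\sqrt{\frac pn}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Part~(i) is trivial if $np\le2$, so assume that $\lambda:=np>2$.

\emph{Step 1: reduction to binomial tails.} For $k\ge2$, the plug-in rule accepts a success at $t_k$ if and only if it has not yet stopped and
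\[
\chi_k:=\II[k(S_{n-k}+2)\le n]
\]
equals~$1$. Thus $\phi_1=1$ and $\chi_k\le\phi_k\le\chi_k+\sum_{j>k}\chi_jX_{t_j}$. Let $\varepsilon_k:=\PP_p[\chi_k\ne\II[kp\le1]]$. The error probability of $\phi_k$ is at most $\varepsilon_k$ if $kp\le1$, and at most $\varepsilon_k+p\sum_{j>k}\varepsilon_j$ otherwise. For $jp>1$,
\[
\sum_{1/p<k<j}\ell_k(p)\le\sum_{1/p<k<j}p(kp-1)\le\tfrac12(jp-1)^2.
\]
Also, $\varepsilon_k=0$ for $k>n/2$, because then $\chi_k=0$ and $kp>1$. With $z_k:=\sqrt\lambda(kp-1)$, Lemma~\ref{lem:id} gives
\begin{equation}\label{eq:A1}
D_n(p)\le\sqrt{\frac pn}\sum_{2\le k\le n/2}\varepsilon_k\Big\{(1-p)^{k-2}|z_k|+\frac{z_k^2}{2\sqrt\lambda}\Big\}.
\end{equation}

\emph{Step 2: tail bounds.} Let $Y_k:=(S_{n-k}-(n-k)p)/\sqrt\lambda$. Then
\begin{equation}\label{eq:A2}
\chi_k=1\iff Y_k\le-z_k\Big(\frac1{kp}-\frac1\lambda\Big)-\frac1{\sqrt\lambda}.
\end{equation}
For $k\le n/2$, the bracket is at least $1/(2kp)$. Since $e^x-1-x\le x^2$ on $[-1,1]$, we have $\EE_pe^{\pm Y_k}\le e$. Markov's inequality yields $\varepsilon_k\le e^2\exp\{-|z_k|/(2kp)\}$.

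If $kp>2$, this is at most $e^2e^{-\sqrt\lambda/4}$. Such terms contribute at most $C\lambda^3e^{-\sqrt\lambda/4}\le C\nu/\sqrt\lambda$ to~\eqref{eq:A1}. If $kp\le2$, then $\varepsilon_k\le e^2e^{-|z_k|/4}$. The $z_k$ have spacing~$\delta$, so a unit interval contains at most $1+1/\delta$ of them. Hence, for every $H\ge0$,
\begin{equation}\label{eq:A3}
D_n(p)\le\sqrt{\frac pn}\sum_{\substack{2\le k\le n/2\\|z_k|\le H}}(1-p)^{k-2}|z_k|\,\varepsilon_k+C\nu\big(e^{-H/5}+\lambda^{-1/2}\big).
\end{equation}
Taking $H=0$ proves~(i).

\emph{Step 3: the constants.} Let $p=p_n$ with $\lambda\to\infty$, and fix~$H$. Uniformly over the indices in~\eqref{eq:A3}, we have $kp\to1$, hence $p\le\frac12+o(1)$. By~\eqref{eq:A2} and the Berry--Esseen theorem,
\[
\varepsilon_k=\Phi\big(-|z_k|/\sqrt{1-p}\big)+o(1).
\]
Suppose that $p\to0$. Then $(1-p)^{k-2}\to e^{-1}$ uniformly, and $z_k=\delta(k-1/p)$. The first term of~\eqref{eq:A3} is thus at most $L_n(p)+o(\nu)$. Letting $H\to\infty$ and using~\eqref{eq:L}, we obtain
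\begin{equation}\label{eq:A4}
D_n(p)\le(1+o(1))L_n(p).
\end{equation}
Suppose instead that $p$ stays away from~$0$. Then $\delta\to\infty$, so the sum in~\eqref{eq:A3} eventually has at most one term. Its contribution is at most
\[
\sqrt{\frac{p(1-p)}n}\ h\Big(\frac{|z_k|}{\sqrt{1-p}}\Big)+o(n^{-1/2})\le\frac{C_\star+o(1)}{\sqrt n}.
\]
Letting $H\to\infty$ gives $\limsup\sqrt nD_n(p)\le C_\star$.

For~(ii), choose $p_n\ge q_n$ with $D_n(p_n)\sim\hat R_n(q_n)$, and pass to a subsequence along which $p_n$ converges. If the limit is positive, use the last bound. If it is zero, use \eqref{eq:A4}, \eqref{eq:L} and $\sqrt{p_n/n}=o(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scales}]
The upper bound follows from~\eqref{eq:A4}. It remains to show that, for any $q\in I_n$ depending on~$n$,
\begin{equation}\label{eq:A5}
\inf_\pi\sup_{p\in I_n}D_n^\pi(p)\ge(1-o(1))L_n(q).
\end{equation}

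\emph{Step 1: a symmetric family of parameters.} Put $\delta:=\sqrt{nq^3}$. Since $q(1+1/\delta)=q+(nq)^{-1/2}\to0$, there are integers $m$ with $m/(1+1/\delta)\to\infty$ and $mq\to0$. For some fixed $c>0$ and all large~$n$, the interval $I_n$ contains $[q,(1+c)q]$ or $[q/(1+c),q]$. We can therefore choose a set $J$ of $m$ consecutive integers such that all $x$ within distance~$1$ of $J$ satisfy $1/x\in I_n$ and, uniformly, $qx\to1$. Let $\theta$ attain the supremum defining $\Psi(\delta)$. For any rule~$\pi$,
\begin{equation}\label{eq:A6}
2m\sup_{p\in I_n}D_n^\pi(p)\ge\sum_{j\in J}D_n^\pi\Big(\frac1{j+\theta}\Big)+\sum_{j\in J}D_n^\pi\Big(\frac1{j-\theta}\Big).
\end{equation}

\emph{Step 2: pairing the errors.} Expand each deficit by~\eqref{eq:id} and fix~$H$. Take $k\in J$ at distance more than $H/\delta+1$ from both ends of~$J$. There are $m(1-o(1))$ such~$k$, and $k=o(n)$. Take $i\in\mathbb Z$ with $0<u:=\delta|i+\theta|\le H$, and put $p^\pm:=1/\{k\pm(i+\theta)\}$. The first sum in~\eqref{eq:A6} contains the term $\ell_k(p^+)r_k^\pi(p^+)$, and the second contains $\ell_k(p^-)r_k^\pi(p^-)$. Distinct pairs $(k,i)$ give distinct terms. Uniformly in $(k,i)$,
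\begin{gather*}
\ell_k(p^\pm)=(p^\pm)^2(1-p^\pm)^{k-2}|i+\theta|\sim e^{-1}u\sqrt{q/n},\\
|p^+-p^-|\sim2u\sqrt{q/n}.
\end{gather*}
The parameters $p^\pm$ lie on opposite sides of $1/k$. So $r_k^\pi(p^+)+r_k^\pi(p^-)$ is at least one minus the total variation distance between the laws $\mathrm{Bin}(n-k,p^\pm)$. Their likelihood ratio is monotone, so this distance is the largest gap between their distribution functions. By the Berry--Esseen theorem, it equals $1-2\Phi(-u)+o(1)$. As $\Phi(-u)\ge\Phi(-H)$, the two terms add up to at least $(2-o(1))e^{-1}\sqrt{q/n}\,h(u)$.

\emph{Step 3: summation.} We have shown that, uniformly in~$\pi$,
\[
\sup_{p\in I_n}D_n^\pi(p)\ge\frac{1-o(1)}e\sqrt{\frac qn}\sum_{i:\ \delta|i+\theta|\le H}h(\delta|i+\theta|).
\]
The terms omitted from the full series add up to at most $Ce^{-H}(1+1/\delta)\le Ce^{-H}\Psi(\delta)$. Letting $H\to\infty$ proves~\eqref{eq:A5}.
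\end{proof}

\section{Proofs for Section~\ref{sec:poisson}}\label{app:B}

The Poisson rules form a convex set, which is compact in the product of the weak-$*$ topologies of the spaces $L^\infty(\mathcal T_j)$. By~\eqref{eq:w}, $d^\psi(y)$ is affine and continuous in~$\psi$. It is $2$-Lipschitz in~$y$, since both $v$ and $w^\psi$ are $1$-Lipschitz. Hence the infimum defining $\rho(\lambda)$ is attained, and $\rho$ is continuous and nonincreasing. Compactness also gives
\begin{equation}\label{eq:trunc}
\rho_K(\lambda):=\min_\psi\max_{\lambda\le y\le K}d^\psi(y)\ \uparrow\ \rho(\lambda)\qquad(K\to\infty).
\end{equation}

\begin{lem}\label{lem:transfer}
Fix~$n$. For each Poisson rule $\psi$ there is a $p$-blind rule~$\pi$, and for each $\pi$ there is a~$\psi$, such that
\[
|D_n^\pi(p)-d^\psi(np)|\le2np^2+p\qquad\text{for all }p\in(0,1).
\]
\end{lem}

\begin{proof}
For each success time~$t$, place a uniform point in the cell $((t-1)/n,t/n)$. The Bernoulli$(p)$ and Poisson$(p)$ laws are within $p^2$ in total variation. So this point process is within $np^2$ of a Poisson process of intensity~$np$. Given~$\psi$, let $\pi$ run $\psi$ on these points. Given~$\pi$, let $\psi$ apply $\pi$ to the indicators of nonempty cells, and select the first arrival of the cell in which $\pi$ stops. In both cases, $|W_n^\pi(p)-w^\psi(np)|\le np^2$. Finally, $|kp(1-p)^{k-1}-kpe^{-kp}|\le np^2$ for $k\le n$, and $v(np)=\max_{0\le x\le np}xe^{-x}$. Hence $|V_n(p)-v(np)|\le np^2+p$.
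\end{proof}

In particular, $d^\psi\ge0$. The plug-in rule accepts a $j$th success at time $t<n$ when $t/(n+1)>j/(j+1)$. With probability tending to one under $p=y/n$, it therefore agrees with $\hat\psi$ run on the points above. Together with Theorem~\ref{thm:upper}(i), this gives
\begin{equation}\label{eq:dhat}
\hat d(y)=\lim_{n\to\infty}D_n(y/n)\le C/y\qquad(y>0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
(i) The claim on $\hat R_n$ follows from~\eqref{eq:dhat}. Lemma~\ref{lem:transfer} and the Lipschitz property give $\liminf R_n(q_n)\ge\rho_K(\lambda)$ for each~$K$. By~\eqref{eq:trunc}, $\liminf R_n(q_n)\ge\rho(\lambda)$.

For the upper bound, fix $\eta\in(0,\frac12)$ and put $n':=n-\lfloor\eta n\rfloor$. Let $\psi^\star$ attain $\rho(\lambda)$, and let $\pi^\star$ correspond to it for the horizon~$n'$. Let the first $\lfloor\eta n\rfloor$ trials pass. If they are all failures, apply $\pi^\star$ to the remaining $n'$ trials. Otherwise apply the plug-in rule to those $n'$ trials alone. With $\alpha:=(1-p)^{\lfloor\eta n\rfloor}$, the deficit of this rule is
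\[
\{V_n(p)-V_{n'}(p)\}+(1-\alpha)D_{n'}(p)+\alpha D_{n'}^{\pi^\star}(p).
\]
We bound the three terms uniformly in $p\ge q_n$.

The first is the sum of the $\ell_k(p)$ over $n'<k\le\min\{n,1/p\}$. Each summand is at most $p\le1/n'$, so the sum is at most~$2\eta$. Since $1-\alpha\le\min\{1,\eta np\}$, Theorem~\ref{thm:upper}(i) bounds the second term by $C(\eta+n^{-1/2})$. If $np>\eta^{-2}$, the third is at most $\alpha\le e^{-1/\eta}+o(1)$. If $np\le\eta^{-2}$, it is at most
\[
d^{\psi^\star}(n'p)+o(1)\le\rho(\lambda)+2\eta\lambda+o(1),
\]
by Lemma~\ref{lem:transfer} and $n'p\ge(1-\eta)nq_n$. Letting $n\to\infty$ and then $\eta\to0$ proves~(i).

(ii) Let $\lambda_i\to\infty$. By~(i), there are increasing horizons $n_i\ge\lambda_i^3$ such that $|R_{n_i}(\lambda_i/n_i)-\rho(\lambda_i)|\le\lambda_i^{-2}$. Theorem~\ref{thm:upper}(ii) gives $R_{n_i}(\lambda_i/n_i)\le(1+o(1))/(2e\lambda_i)$. The matching lower bound follows from Theorem~\ref{thm:scales} on $[\lambda_i/n_i,2\lambda_i/n_i]$ and~\eqref{eq:L}. Thus $\rho(\lambda)\sim1/(2e\lambda)$, and $\rho$ is positive by monotonicity.
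\end{proof}

We next describe Bayes rules. Let $\mu\ne\delta_0$ be a probability measure on $[0,\infty)$, and put $c_j:=\int y^je^{-y}\mu(dy)\in(0,\infty)$. For $t\in(0,1]$, and also for $t=0$ when $j=0$, define
\[
G_j(t):=\sup_\psi\sum_{i\ge1}c_{j+i}(1-t)^i\int_{\mathcal T_i}\psi_i,
\qquad U_j(t):=\max\{c_j,G_j(t)\}.
\]
Up to a common factor, $c_j$ is the value of selecting a $j$th arrival at time~$t$, and $G_j(t)$ is the value of continuing. In particular, $G_0(0)=\sup_\psi\int w^\psi d\mu$. We have
\begin{equation}\label{eq:U}
U_j(t)\le\sum_{i\ge0}c_{j+i}\frac{(1-t)^i}{i!}=\int y^je^{-ty}\mu(dy)<\infty.
\end{equation}
Backward induction for rules confined to the next $m$ arrivals, followed by monotone convergence as $m\to\infty$, gives
\begin{equation}\label{eq:DP}
G_j(t)=\int_t^1U_{j+1}(x)\,dx.
\end{equation}
So $G_j$ is continuous and strictly decreasing, with $G_j(1)=0$. For $j\ge1$, there is thus a unique $a_j\in[0,1)$ such that $G_j>c_j$ on $(0,a_j)$ and $G_j<c_j$ on $(a_j,1]$.

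\begin{lem}\label{lem:bayes}
Any rule that maximizes $\int w^\psi d\mu$ is the cutoff rule with these cutoffs. The $a_j$ are nondecreasing, and they cannot equal $j/(j+1)$ for all~$j$.
\end{lem}

\begin{proof}
Put $\bar\psi_0:=1$ and $t_0:=0$. By~\eqref{eq:DP},
\[
\int_{\mathcal T_{j-1}}\bar\psi_{j-1}\,G_{j-1}(t_{j-1})=\int_{\mathcal T_j}(\psi_j+\bar\psi_j)\,U_j(t_j).
\]
Iterating this identity gives
\[
G_0(0)\ge\int w^\psi d\mu+\sum_{j\ge1}\int_{\mathcal T_j}\big\{\psi_j\,(U_j(t_j)-c_j)+\bar\psi_j\,(U_j(t_j)-G_j(t_j))\big\}.
\]
For a maximizer, the last sum vanishes. Hence $\psi_j=0$ a.e.\ on $\{t_j<a_j\}$ and $\bar\psi_j=0$ a.e.\ on $\{t_j>a_j\}$, which is the first claim. By the Cauchy--Schwarz inequality, $(c_j)$ is log-convex. So $c_{j+i}/c_j$ is nondecreasing in~$j$, and the same then holds for $G_j(t)/c_j$ and for~$a_j$.

Suppose that $a_j=j/(j+1)$ for all $j\ge1$. The numbers $m_j:=c_j/j!$, $j\ge0$, are positive and sum to one. Since $G_j(a_j)=c_j$ for $j\ge1$, two applications of~\eqref{eq:DP} give
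\begin{equation}\label{eq:cj}
c_j=\frac{c_{j+1}}{j+1}+\int_{a_j}^{a_{j+1}}\!\!\int_t^{a_{j+1}}U_{j+2}(x)\,dx\,dt.
\end{equation}
In particular, $m_1\ge m_2\ge\cdots$. For $x\ge a_j$, \eqref{eq:U} then yields
\[
U_{j+2}(x)\le m_{j+1}\sum_{i\ge0}\frac{(j+2+i)!}{i!}(1-a_j)^i
=\frac{(j+2)!\,m_{j+1}}{a_j^{\,j+3}}\le16\,(j+2)!\,m_{j+1}.
\]
As $a_{j+1}-a_j=1/\{(j+1)(j+2)\}$, dividing~\eqref{eq:cj} by $j!$ gives
\[
m_j\le m_{j+1}\Big\{1+\frac8{(j+1)(j+2)}\Big\}.
\]
Hence $m_j\ge e^{-4}m_1>0$ for all $j\ge1$, which contradicts summability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
\emph{Step 1: a least favourable prior.} We use the minimax theorem \citep{Sion1958}: for a function that is affine and continuous in each of two variables ranging over compact convex sets, the minimum and the maximum commute. It provides probability measures $\mu_K$ on $[\lambda,K]$ with $\int d^\psi d\mu_K\ge\rho_K(\lambda)$ for all~$\psi$. Along a subsequence, $\mu_K$ converges vaguely to a measure $\mu$ on $[\lambda,\infty)$ of mass at most one.

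Given $\psi$ and $\eta\in(0,1)$, let $\psi^\eta$ wait until time~$\eta$. It then runs a rescaled copy of $\psi$ on $(\eta,1)$ if there has been no arrival, and a rescaled copy of $\hat\psi$ otherwise. Thus
\[
w^{\psi^\eta}(y)=e^{-\eta y}w^\psi((1-\eta)y)+(1-e^{-\eta y})\,w^{\hat\psi}((1-\eta)y).
\]
By~\eqref{eq:dhat}, the continuous function $d^{\psi^\eta}$ vanishes at infinity. Vague convergence and~\eqref{eq:trunc} give $\int d^{\psi^\eta}d\mu\ge\rho(\lambda)$. Letting $\eta\to0$, we get $\int d^\psi d\mu\ge\rho(\lambda)$ for every~$\psi$. Apply this to a minimax rule $\psi^\star$, for which $d^{\psi^\star}\le\rho(\lambda)$ on $[\lambda,\infty)$. Since $\rho(\lambda)>0$, the measure $\mu$ has mass one, and $\min_\psi\int d^\psi d\mu=\rho(\lambda)$.

\emph{Step 2: the minimax rule.} Let $\mu$ be any measure as in~(ii). Since $d^\psi(0)=0$, we have $\mu\ne\delta_0$. Every minimax rule $\psi^\star$ maximizes $\int w^\psi d\mu$, and satisfies $d^{\psi^\star}=\rho(\lambda)$ on the support of~$\mu$. Lemma~\ref{lem:bayes} now proves (i) and~(iii).

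\emph{Step 3: the support.} Proposition~\ref{prop:num}, whose proof does not use the present theorem, gives $\rho(\lambda)<e^{-1}$. The support of $\mu$ is contained in the union of the zero sets of
\[
ye^{-y}-w^{\psi^\star}(y)-\rho(\lambda)\qquad\text{and}\qquad e^{-1}-w^{\psi^\star}(y)-\rho(\lambda).
\]
Both functions are entire and nonzero at $y=0$, so the support is locally finite. Suppose that it lies in $[0,K]$, with $K\ge1$. Then $c_{j+i}\le K^ic_j$, so $G_j(t)\le c_j(e^{K(1-t)}-1)$. Hence all cutoffs are at most $a:=1-(\log2)/K$. The rule $\psi^\star$ then loses whenever $(a,1)$ contains two arrivals. So $d^{\psi^\star}(y)\to e^{-1}>\rho(\lambda)$ as $y\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:num}]
\emph{Step 1: the lower bound.} Take $\mu=\frac35\delta_{1/2}+\frac25\delta_{9/2}$. Then $c_1=0.201955\ldots$, $c_2=0.180962\ldots$ and $\int v\,d\mu>0.32911$. Since $w^\psi\le v$,
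\[
G_2(1-x)\le\int y^2e^{-(1-x)y}v(xy)\,\mu(dy)\le F''(x),
\]
where $F(x):=e^{-1/2}x^3/80+\frac25e^{(9x-11)/2}$. As $F''$ is increasing, \eqref{eq:DP} gives
\[
G_1(1-x)\le F'(x)+\max_{0\le b\le1}\{c_2b-F'(b)\}\le F'(x)+0.02505.
\]
As $F'$ is increasing, it gives in turn
\[
G_0(0)\le F(1)+0.02505+\max_{0\le b\le1}\{(c_1-0.02505)b-F(b)\}.
\]
Both maximized functions are concave. The bound $0.02505$ comes from the tangent at $b=0.3566$, and the tangent at $b=0.6925$ bounds the second maximum by $0.08313$. Since $F(1)<0.15474$, we get $G_0(0)<0.26292$. Therefore $\rho(0)\ge\int v\,d\mu-G_0(0)>0.066$.

\emph{Step 2: cutoff rules.} Consider nondecreasing cutoffs. Let $P_k$ be the probability that the $j$th smallest of $k$ uniform points is at most $a_j$ for all $j\le k$, with $P_0:=1$. Then $w_{k+1}=(k+1)(1-a_{k+1})P_k$. Splitting according to the first violated constraint gives
\begin{equation}\label{eq:P}
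P_k=a_k^k-E_k,\qquad E_k:=\sum_{j=0}^{k-2}\binom kjP_j\,(a_k-a_{j+1})^{k-j}.
\end{equation}
For $\hat\psi$, this yields $(w_1,w_2,w_3)=(\frac12,\frac13,\frac5{16})$. Bounding the other $w_j$ by~$1$ gives $\hat d(2/3)>0.12$. For the cutoffs in the statement, it shows that $w_1,\ldots,w_{10}$ are bounded below by
\[
\begin{aligned}
(\underline w_1,\ldots,\underline w_{10}):=(&0.705,\ 0.1888,\ 0.2513,\ 0.2812,\ 0.2989,\\
&0.3104,\ 0.3181,\ 0.3233,\ 0.3266,\ 0.3288).
\end{aligned}
\]

\emph{Step 3: $w_{k+1}>0.295$ for $k\ge10$.} The inequality $\log(x'/x)\le(x'-x)/\sqrt{xx'}$, valid for $x'\ge x>0$, gives $-\log a_k\le1.6/(k+2)$ and $\log\frac{k+4}{k+1}\le3/(k+2)$. Hence
\[
(k+1)(1-a_{k+1})\,a_k^k\ge1.6e^{-1.6}>0.323.
\]
In $E_k$, the term $j=0$ is at most $0.705^{10}\exp\{-16/(13\cdot0.705)\}<0.0053$. The term $j=1$ is at most $0.295\,k\,0.32^{k-1}<0.0002$. For $j\ge2$, put $i:=k-j\ge2$ and note that
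\begin{gather*}
P_j\le a_j^j\le e^{-0.64}<0.53,\qquad a_k-a_{j+1}=\frac{1.6(i-1)}{(k+3)(j+4)},\\
\binom ki\le\frac1{i!}\Big(\frac{k+j+1}2\Big)^i,\qquad\frac{k+j+1}{(k+3)(j+4)}\le\frac16.
\end{gather*}
Stirling's inequality gives $(i-1)^i/i!\le e^i/9.6$. These terms therefore add up to at most $(0.53/9.6)\sum_{i\ge2}(2e/15)^i<0.0114$. So $E_k<0.017$, and $w_{k+1}>0.323-1.6\cdot0.017>0.295$.

\emph{Step 4: the upper bound.} For $y\in[0,1]$,
\[
e^y\{0.073-d^\psi(y)\}\ge0.073e^y-0.295y+0.0944y^2+0.0418y^3+0.0117y^4.
\]
The right-hand side is convex. At $y=0.587$ it exceeds $0.0004$, and its slope is less than $0.0003$ in absolute value. It is thus positive on $[0,1]$.

For $y\ge1$, put $\underline w_0:=0$. By Step~3,
\[
\frac{e^y}y\{w^\psi(y)-0.295\}\ge f(y):=\sum_{j=0}^{10}(\underline w_j-0.295)\frac{y^{j-1}}{j!}.
\]
We have $f'''(y)\ge1.77y^{-4}-0.0035+0.0012y^2>0$. By the Hermite remainder formula, $f$ dominates on $[1,\infty)$ the quadratic $Q$ that interpolates it at $1$ and is tangent to it at~$4.2$. Now $f(1)>0.054$, $0.037<f(4.2)<0.038$ and $0<f'(4.2)<0.003$. So the leading coefficient of $Q$ exceeds $0.0015$, and $Q>0.037-0.003^2/0.006>0$. Hence $d^\psi(y)\le e^{-1}-0.295<0.073$ for $y\ge1$.
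\end{proof}

\section{Proofs for Section~\ref{sec:main}}\label{app:C}

We begin with the properties of~$\kappa$. The function $A$ is continuous and strictly decreasing, with $A(\infty)=0$. The function $B_s$ is continuous and strictly increasing. Also $B_s(0)\le A(0)=2C_\star$, with equality if and only if $s\ge u_\star$. There is thus a unique $c(s)\ge0$ such that
\[
A(c(s))=B_s(c(s))=2\kappa(s).
\]
It follows that $\kappa(s)=C_\star$ for $s\ge u_\star$ and $0<\kappa(s)<C_\star$ for $s<u_\star$. Since $|B_s-B_{s'}|\le|s-s'|$, the function $\kappa$ is continuous. As $s\to0$, the bound $A(c(s))\le s$ forces $c(s)\to\infty$. Then $s\Phi(c(s)-s)\le2\kappa(s)\le s$ gives $\kappa(s)\sim s/2$.

\begin{lem}\label{lem:half}
Let $q_n\in[0,\frac12)$ and $s_n:=\sqrt n(1-2q_n)\to s\in[0,\infty]$. Then $R_n(q_n)\ge(1-o(1))\kappa(s_n)/\sqrt n$. If $s<\infty$, then $R_n(q_n)\sim\kappa(s_n)/\sqrt n$ and $\hat R_n(q_n)\sim C_\star/\sqrt n$.
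\end{lem}

\begin{proof}
Write $p(u):=\frac12+u/(2\sqrt n)$, so that $q_n=p(-s_n)$ and $\ell_2(p(u))=p(u)|u|/\sqrt n$. Let $\phi^c:=\II[S_{n-2}\le(n-c\sqrt n)/2]$. Uniformly for bounded $u>0$, its error probability is $\Phi(-u-c)+o(1)$ at $p(u)$ and $\Phi(c-u)+o(1)$ at $p(-u)$. It is a likelihood ratio test between any two parameters on opposite sides of~$\frac12$. By the Neyman--Pearson lemma, no test $\phi_2$ has a smaller error probability than $\phi^c$ at both of them.

Suppose that $s>0$, and take $c=c(s)$. Let $u_+$ and $u_-$ attain $A(c)$ and $B_s(c)$. Apply the last remark at $p(u_+)$ and $p(-\min\{u_-,s_n\})$. Since $D_n^\pi\ge\ell_2r_2^\pi$, we obtain $\liminf\sqrt nR_n(q_n)\ge\kappa(s)$.

If moreover $s<\infty$, consider the rule that ignores all successes before time $n-1$, accepts one at $n-1$ when $\phi^c=1$, and otherwise accepts one at~$n$. For $p>\frac13$, only the term $k=2$ of~\eqref{eq:id} is nonzero. For fixed $H$ and $-s_n\le u\le H$, its deficit at $p(u)$ is at most $(\kappa(s)+o(1))/\sqrt n$. For $u>H\ge1$ and large~$n$, it is at most $C/(H\sqrt n)$, by Chebyshev's inequality. Hence $\sqrt nR_n(q_n)\to\kappa(s)$.

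Suppose next that $s=0$. Waiting for the last trial gives $R_n(q_n)\le s_n/(2\sqrt n)$ for large~$n$. Conversely, take rules whose worst-case deficit is at most $s_n/\sqrt n$. Then $r_2^\pi(p(1))\le2s_n\to0$. Comparison with $\phi^c$ gives $\liminf r_2^\pi(q_n)\ge\Phi(c)$ for every~$c$. So $D_n^\pi(q_n)\ge(1-o(1))s_n/(2\sqrt n)$, and $R_n(q_n)\sim\kappa(s_n)/\sqrt n$.

Finally, let $s<\infty$. The plug-in rule has $\phi_2\ge\chi_2$, and $\PP_{p(u_\star)}[\chi_2=1]\to\Phi(-u_\star)$. Thus $\liminf\sqrt nD_n(p(u_\star))\ge C_\star$. Theorem~\ref{thm:upper}(ii) gives the matching upper bound on $\hat R_n(q_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to consider subsequences along which $q_n$ converges, $nq_n\to\lambda\in[0,\infty]$ and $s_n\to s\in[0,\infty]$. Along such a subsequence, \eqref{eq:iff} means that $\lambda=\infty$ and $s\ge u_\star$.

\emph{Case (a): $\lambda<\infty$.} By Theorem~\ref{thm:limit}, both sides of~\eqref{eq:main} tend to $\rho(\lambda)>0$. Theorems~\ref{thm:limit}(i) and~\ref{thm:game}(iii) give $\liminf\hat R_n(q_n)/R_n(q_n)>1$.

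\emph{Case (b): $\lambda=s=\infty$.} Put $M_n:=\max\{C_\star/\sqrt n,1/(2enq_n)\}$. Theorem~\ref{thm:upper}(ii) gives $\hat R_n(q_n)\le(1+o(1))M_n$, and Lemma~\ref{lem:half} gives $R_n(q_n)\ge(1-o(1))C_\star/\sqrt n$. If $q_n\to0$, then Theorem~\ref{thm:scales} on $[q_n,2q_n]$ and~\eqref{eq:L} also give $R_n(q_n)\ge(1-o(1))/(2enq_n)$. Otherwise the second term of $M_n$ is negligible. In both situations,
\[
R_n(q_n)\sim\hat R_n(q_n)\sim M_n.
\]
By Theorem~\ref{thm:limit}(ii), the right-hand side of~\eqref{eq:main} is equivalent to $M_n$ as well.

\emph{Case (c): $s<\infty$.} Here $(1-2q_n)\rho(nq_n)=O(s_nn^{-3/2})=o(\kappa(s_n)/\sqrt n)$. Lemma~\ref{lem:half} therefore gives~\eqref{eq:main}. It also gives $\hat R_n(q_n)/R_n(q_n)\sim C_\star/\kappa(s_n)$. This ratio tends to one if and only if $s\ge u_\star$, and then $R_n(q_n)\sim C_\star/\sqrt n\sim M_n$.
\end{proof}

\end{document}
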